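\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Repair}{\textsc{Repair}}
\title{Parallel Batch-Dynamic Coreness Decomposition\\ in Depth Independent of the Graph Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a deterministic parallel batch-dynamic algorithm that maintains a $(2+\eps)$-approximation of the coreness of every vertex, and whose depth does not depend on the size of the graph. For fixed $\eps$, a batch of $b$ edge insertions and deletions takes $O(\log^5(2b))$ depth and $O(b\log^9 n)$ work on a CRCW PRAM, both in the worst case. In particular, polylogarithmically many processors handle a single update, or a query, in \emph{constant time}. The same bounds hold for $(1+\eps)$-approximate densest subgraph and $(2+\eps)$-approximate low out-degree orientation. Earlier parallel algorithms, including the worst-case $(4+\eps)$-approximation of Ghaffari and Koo [SPAA'25], have depth bounds polylogarithmic in $n$ however small the batch is.
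\end{abstract}

\section{Introduction}
This paper shows that the parallel time needed to update an approximate coreness decomposition is governed by the size of the change alone. The size of the graph affects only the work, and only by polylogarithmic factors. We first describe the setting and the known bounds, and then the results.

\subsection{Context: Problems and the Computation Model}
\paragraph{Problems: Coreness, density, and orientation.}
Let $G=(V,E)$ be a simple graph on $n$ vertices. The \emph{coreness} $\core(v)$ is the largest minimum degree of a subgraph containing $v$. The \emph{density} of $G$ is $\rho(G)=\max_{S\neq\emptyset}|E[S]|/|S|$. The \emph{local density} $\rho^*(v)\le\rho(G)$ is its standard per-vertex refinement \cite{TG15,DCS17}, defined in Section~\ref{sec:prelim}. Every orientation of $G$ has a vertex of out-degree at least $\rho(G)$, and the orientation problem asks us to come close to this bound.

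\paragraph{Computational model.}
As in \cite{GK25}, we use a PRAM with concurrent reads and writes. \emph{Work} counts the executed operations, and \emph{depth} counts the parallel steps. The graph starts empty and changes by batches of edge insertions and deletions. Queries asked after a batch must reflect all of its updates. A \emph{worst-case} bound applies to each batch separately.

\paragraph{What should the depth depend on?}
The main reason to want worst-case bounds is that a small batch should be finished quickly. Ghaffari and Koo \cite{GK25} removed one obstacle to this, by bounding the work of every batch of size $b$ by $b\poly(\log n)$. The other obstacle is the depth. Their depth bound for inserting one edge is the same as for inserting a whole graph, and more processors do not improve it. An application that alternates small changes with queries pays this cost at every step. We therefore ask:
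\begin{center}
\emph{Can the depth depend only on $b$, while the work stays $b\poly(\log n)$?}
\end{center}

\subsection{State of the Art}
\paragraph{Parallel batch-dynamic algorithms.}
The table lists the bounds for coreness, with $\eps$ fixed. The row for \cite{GK25} covers batches that contain insertions. For deletions alone, both of its exponents are smaller by one.
\begin{center}
\begin{tabular}{lllll}
\hline
 & Factor & Work per edge & Depth per batch & Guarantee\\
\hline
Liu et al.\ \cite{LSY22} & $4+\eps$ & $O(\log^2 n)$ & $O(\log^2 n\log\log n)$ & amortized, randomized\\
De Man et al.\ \cite{DDGW26} & $2+\eps$ & $O(\log n)$ & $O(\log^4 n)$ & amortized, randomized\\
Ghaffari, Koo \cite{GK25} & $4+\eps$ & $O(\log^9 n)$ & $O(\log^7 n)$ & worst-case, randomized\\
This paper & $2+\eps$ & $O(\log^9 n)$ & $O(\log^5(2b))$ & worst-case, deterministic\\
\hline
\end{tabular}
\end{center}
For orientations under a known arboricity bound, Blelloch et al.\ \cite{BBD26} obtain much smaller worst-case work than \cite{GK25}, again with depth polylogarithmic in $n$.

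The factor $2$ is the limit for coreness. A $(2-\eps)$-approximation is P-hard to compute \cite{AM84}, and under the OMv conjecture it requires polynomial work per update or query \cite{CF25}.

\paragraph{Sequential dynamic algorithms.}
Polylogarithmic update time is known for coreness \cite{SCS20}, for density and orientation \cite{SW20,CCH24}, and for local density \cite{CHR24}. Given a bound $\alpha$ on the arboricity, one can maintain out-degree $O(\alpha)$ in $O(\alpha\log\log n)$ amortized time \cite{HW26}. Constant worst-case time is possible if the out-degree may exceed $\alpha$ by a polylogarithmic factor \cite{BB20}.

\paragraph{Constant parallel time.}
Updates in constant parallel time are the subject of dynamic complexity theory \cite{PI97}, which normally allows polynomial work. Reducing that work is difficult. For example, Schmidt and Schwentick \cite{SS23} maintain connectivity and bipartiteness in constant time with $O(n^{1/2+\eps})$ work. We know of no earlier algorithm that maintains a constant approximation of coreness with polylogarithmic work and $o(\log n)$ worst-case depth per update.

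\subsection{Our Results}
We answer the question above positively, with essentially the best possible approximation factor.

\begin{theorem}[\textbf{Coreness Approximation}]\label{thm:core}
For every $\eps\in(0,0.1)$, there is a deterministic parallel batch-dynamic data structure that maintains estimates $f(v)$ with $f(v)\le\core(v)\le(2+\eps)f(v)$ for all $v\in V$. In the worst case, it uses:
\begin{itemize}
\item $\poly(\eps^{-1}\log n)$ work to initialize the empty graph on $n$ vertices,
\item $O(b\,\eps^{-6}\log^9 n)$ work and $O(\eps^{-3}\log^5(2b))$ depth for a batch of $b$ insertions and deletions,
\item $O(\eps^{-1}\log^2 n)$ work and $O(1)$ depth to report an estimate $f(v)$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{Density Approximation and Low Out-Degree Orientation}]\label{thm:density}
The estimates of Theorem~\ref{thm:core} also satisfy $f(v)\le\rho^*(v)\le(1+\eps)f(v)$. Within the same query bounds, the data structure reports:
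\begin{itemize}
\item a value $\tilde\rho$ with $\tilde\rho\le\rho(G)\le(1+\eps)\tilde\rho$,
\item whether a given vertex belongs to a maintained subgraph of density at least $\tilde\rho$,
\item the direction of a given edge, in a maintained orientation where each vertex $v$ has out-degree at most $(2+\eps)\rho^*(v)$.
\end{itemize}
\end{theorem}

The work bounds also bound the number of processors, and queries can run concurrently. The gain does not rest on concurrent writes, which we use only to take minima of $O(\eps^{-1}\log n)$ values. In the binary-forking model, for fixed $\eps$, the depth grows by a factor $O(\log b+\log\log n)$. It is thus $\poly(\log\log n)$ there for batches of polylogarithmic size.

The result has three costs. Its work is well above the best amortized bound, and for batches of polynomial size its depth does not improve on the amortized algorithms. It uses $n^2\poly(\eps^{-1}\log n)$ words of uninitialized memory. Finally, the solution is accessed through queries, and we do not bound how many answers change after a batch.

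\subsection{An Application to Coloring}
The random-palette method of \cite{GK25} turns our orientation into a coloring with constant-depth queries.

\begin{corollary}[\textbf{Implicit Coloring}]\label{cor:color}
Against an oblivious adversary, one can maintain an implicit coloring with $O((1+\rho(G))\log n)$ colors that is proper with high probability after each batch. A batch of size $b$ takes $O(b\log^9 n)$ work and $O(\log^5(2b))$ depth. Reporting a color takes $O((1+\rho(G))\log^2 n)$ work and $O(1)$ depth.
\end{corollary}

\subsection{Technical Overview}
\paragraph{Why $\log n$ appears.}
Take a complete $d$-ary tree, for a large constant $d$. Its root has coreness $1$. If each leaf is joined to $d$ vertices of a $(d+1)$-clique, the root has coreness $d$. So information must travel a distance of $\Theta(\log n)$, and known algorithms move it through $\Omega(\log n)$ levels or heights. However, many updates separate these two graphs. We will use the time of those updates to move the information in the background.

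\paragraph{A certificate with two sides.}
For a threshold $K$, we divide each edge fractionally between its endpoints and keep a vertex set $H$. Edges leaving $H$ belong entirely to their endpoint outside $H$. Vertices in $H$ should have load at least about $K$, and the others at most about $K$. This certificate has no heights, and its accuracy does not depend on $n$.

\paragraph{Local repair.}
Suppose that the load bounds are violated by a total amount $M$. We relax them by $\delta K$, so that every vertex can absorb some load. At most $M/(\delta K)$ vertices can use up this room. A short push--relabel computation around those vertices, followed by moving one set to the other side, removes a quarter of the violation in $O(\delta^{-2})$ rounds.

This step adapts the local flow and trimming methods of \cite{GT88,HRW17,SaW19}. In particular, granting fresh capacity in each iteration to obtain low depth is an idea of Chen, Meierhans, Probst Gutenberg, and Saranurak \cite{CMPS25}. In our setting, vertices must be able to change sides in both directions, and the cost must not depend on their degrees.

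\paragraph{One hierarchy for lag and violation.}
At level $i$ we keep a certificate that is $O(2^i)$ updates behind and has violation $O(2^i)$. It is computed from a certificate at level $i+1$ by a few repair steps with $\delta\approx\eps/(i+1)^{1.1}$. These losses have a convergent sum, so level $i$ needs depth only $\poly(i/\eps)$. Level $0$ is current and accurate.

A batch of size $b$ recomputes the levels up to $\log b$, and advances all higher levels simultaneously by a few steps. Geometric background rebuilding is classical \cite{BS80,OvL81}, and related reductions appear in \cite{NSW17,DMS19,Kis22}. The one of Kiss \cite{Kis22} likewise lets an error accumulate over logarithmically many batches. Our schedule is arranged so that neither an update nor a memory access passes through the higher levels one after another.

\paragraph{Precision.}
High levels divide edges into very small shares. A vertex of constant load may then hold $\poly(\log n)$ shares, too many to add exactly in constant depth with polylogarithmic work. We give a rounding rule that looks at one edge at a time and harms each load bound by only a small relative amount. Every level keeps its certificate rounded to all coarser precisions. The next level can then switch to its own precision without rewriting anything.

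\paragraph{Roadmap.}
Section~\ref{sec:prelim} fixes notation and tools. Section~\ref{sec:splits} defines the certificates, and Section~\ref{sec:repair} repairs them. Section~\ref{sec:dynamic} gives the schedule and proves the two theorems. Section~\ref{sec:app} treats coloring.

\section{Preliminaries}\label{sec:prelim}
\subsection{Definitions}
Logarithms are binary, $z_+=\max(z,0)$, and $E[S]$ is the set of edges with both endpoints in $S$. A batch mentions each vertex pair at most once, so $b<n^2$.

\begin{definition}[\textbf{Local Density}]
For $\lambda\ge0$, let $B_\lambda$ be the largest set maximizing $|E[S]|-\lambda|S|$. The local density of $v$ is $\rho^*(v)=\sup\{\lambda: v\in B_\lambda\}$.
\end{definition}
The maximizers are closed under union, since $|E[S]|$ is supermodular, so $B_\lambda$ contains them all.

We may assume that $\eps$ is a power of two, and we set $\eta=\eps/8$. Words have $O(\log(n/\eps))$ bits, and arithmetic on them, including division, takes unit time. Concurrent writes are resolved by processor priority. Hence the first of $N$ processors that satisfies a condition can be found in constant depth.

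\subsection{Basic tools}
\paragraph{Sorting and prefix sums.}
With $N$ processors and exclusive writes, one can sort $N$ items \cite{Col88}, compute prefix sums, or compact a list in $O(\log(2N))$ depth.

\paragraph{Unordered arrays.}
We store sets as unordered arrays, and record the position of each element. To delete $d$ elements, we move the surviving entries among the last $d$ positions into the holes before them. New elements are appended. By sorting and prefix sums, $N$ changes to any collection of arrays take $O(N)$ processors and $O(\log(2N))$ depth, whatever the lengths of the arrays.

\section{Splits and Relations with Density Measures}\label{sec:splits}
Fix a threshold $K\ge1/4$. A \emph{grain} is a number $\gamma\in\{1/2,1/4,1/8,\dots\}$.

\begin{definition}[\textbf{Split}]
A split of $G$ with grain $\gamma$ consists of a set $H\subseteq V$ and, for each edge $uv$, a share $y(v,u)$ held by $v$ and a share $y(u,v)$ held by $u$. The two shares are nonnegative multiples of $\gamma$ with sum $1$, and:
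\begin{itemize}
\item[(S1)] if $v\in H$ and $u\notin H$, then $y(v,u)=0$;
\item[(S2)] if $u,v\in H$, then $y(v,u)\ge\gamma$.
\end{itemize}
The sets $H$ and $V\setminus H$ are the \emph{sides}. The \emph{load} of $v$ is $\ell(v)=\sum_u y(v,u)$.
\end{definition}
Condition (S2) ensures that a vertex of $H$ with small load has few neighbors in $H$.

\begin{definition}[\textbf{Violation}]
Let $x(v)=\ell(v)-K$ for $v\notin H$, and $x(v)=K-\ell(v)$ for $v\in H$. At \emph{margin} $\Delta\ge0$, the violation of $v$ is $(x(v)-\Delta)_+$. The violation of the split is the sum over all vertices. The split is \emph{accurate} if $x(v)\le\eta K$ for all $v$.
\end{definition}

\subsection{Coreness and density}
\begin{lemma}\label{lem:measures}
In an accurate split:
\begin{itemize}
\item every $v\in H$ has $\core(v)\ge(1-\eta)K$ and $\rho^*(v)\ge(1-\eta)K$;
\item every $v\notin H$ has $\core(v)\le2(1+\eta)K$ and $\rho^*(v)\le(1+\eta)K$.
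\end{itemize}
\end{lemma}
\begin{proof}
Let $S\subseteq V$. By (S1), the load of a vertex of $H$ comes only from edges inside $H$. Also, an edge not inside $H$ is held entirely by its endpoints outside $H$. These two facts give
\begin{align}
|E[S\cup H]|-|E[S]|&\ \ge\sum_{w\in H\setminus S}\ell(w)\ \ge\ (1-\eta)K\,|H\setminus S|,\label{eq:in}\\
|E[S]|-|E[S\cap H]|&\ \le\sum_{w\in S\setminus H}\ell(w)\ \le\ (1+\eta)K\,|S\setminus H|.\label{eq:out}
\end{align}
Take $S=B_\lambda$. For $\lambda=(1-\eta)K$, \eqref{eq:in} shows that $S\cup H$ is also a maximizer, so $H\subseteq B_\lambda$. For $\lambda>(1+\eta)K$, \eqref{eq:out} shows that $S\cap H$ is strictly better than $S$ unless $S\subseteq H$. This proves both bounds on $\rho^*$.

Each $w\in H$ has at least $\ell(w)\ge(1-\eta)K$ neighbors in $H$, which gives the lower bound on coreness. Now let $v\notin H$, and let $S\ni v$ induce minimum degree $\core(v)$. The left side of \eqref{eq:out} is at least $\core(v)|S\setminus H|/2$, and $S\setminus H$ is nonempty. The upper bound follows.
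\end{proof}

\subsection{Changing the grain}
Let $\gamma'\ge\gamma$ be a grain. The \emph{$\gamma'$-coarsening} of a split keeps $H$ and rounds the smaller share of each edge to a multiple of $\gamma'$. We round \emph{up} if both endpoints are in $H$, and \emph{down} otherwise. The other endpoint holds the rest.

Since $0$ and $1/2$ are multiples of every grain, the result is a split with grain $\gamma'$. Moreover, coarsening to $\gamma'$ and then to $\gamma''\ge\gamma'$ gives the same result as coarsening directly to $\gamma''$.

\begin{lemma}\label{lem:coarsen}
Let $0\le\Delta\le K$ and $\Delta'\ge\Delta+4\gamma'K$. If $v$ has violation $z$ at margin $\Delta$, then in the $\gamma'$-coarsening it has violation at most $2z$ at margin $\Delta'$.
\end{lemma}
\begin{proof}
A vertex outside $H$ gains only on edges where its share is at least $1/2$, and it gains at most $\gamma'$ on each. Its new load is thus at most $(1+2\gamma')\ell(v)$. Using $x(v)\le\Delta+z$, its new value of $x$ is at most
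\[
(1+2\gamma')(\Delta+z)+2\gamma'K\le\Delta'+2z.
\]
Likewise, a vertex of $H$ loses only on edges where its share is at least $1/2$. Its new load is at least $(1-2\gamma')\ell(v)$, so its new value of $x$ is at most $(1-2\gamma')(\Delta+z)+2\gamma'K\le\Delta'+z$.
\end{proof}

\section{Repairing a Split after a Batch}\label{sec:repair}
For $i\ge0$, we use the following parameters:
\begin{itemize}
\item $\theta=\eta/8$ and $\kappa=\lceil\log_{4/3}(4/\theta)\rceil$;
\item $\delta_i$ is the largest power of two that is at most $\eta/(100\kappa(i+1)^{1.1})$;
\item $\gamma_i=\delta_i/512$ and $\eta_i=3\kappa\sum_{j\ge i}\delta_j$.
\end{itemize}
None of them depends on $n$. Since $\sum_{j\ge1}j^{-1.1}\le11$, we have $\eta_i\le\eta/2$. From now on, $K$ is a multiple of $\gamma_0$, and hence of every $\gamma_i$.

\begin{definition}[\textbf{State}]
A \emph{level-$i$ state} of $G$ is a split with grain $\gamma_i$ and a margin $\Delta\le\eta_iK$ that is a multiple of $\gamma_i$, such that the violation is at most $\theta2^i$. It is stored as described in Section~\ref{sec:ds}.
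\end{definition}
The split in a level-$0$ state is accurate, because $x(v)\le\eta K/2+\eta/8\le\eta K$. This section proves the following.

\begin{theorem}\label{thm:repair}
There is a deterministic program $\Repair_i$ that takes a level-$(i+1)$ state of $G$ and a sequence of at most $3\cdot2^i$ updates, and changes the state in place into a level-$i$ state of the updated graph. It uses exclusive writes, $O(\eps^{-2.5}2^i(i+1)^{2.3})$ processors, and $O(\eps^{-2.5}(i+1)^{3.2})$ steps.
\end{theorem}

\subsection{Data Structures}\label{sec:ds}
The \emph{table} of a split holds, for each vertex $v$, its load and an unordered array $N(v)=\{u:y(v,u)>0\}$. Note that $|N(v)|\le\ell(v)/\gamma$. For each ordered pair $(v,u)$, the table holds $y(v,u)$ and the position of $u$ in $N(v)$. A non-edge has both shares equal to zero.

To store a split with grain $\gamma$, we keep the table of its $\gamma'$-coarsening for every grain $\gamma'\ge\gamma$. We also keep the side of each vertex, the number $|H|$, the margin, and a list of the vertices with positive violation. All-zero memory represents the empty graph with $H=\emptyset$ and margin $0$. This is a state at every level.

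Call an edge \emph{changed} if it is inserted or deleted, if its shares change, or if it enters or leaves $E[H]$. No other edge changes its shares in any coarsening. Therefore, given a list of $N$ changed edges, we can update all tables in $O(\log(2N))$ depth with $O(N\log(1/\gamma))$ processors.

\subsection{Reducing the Violation}
\begin{lemma}\label{lem:reduce}
Let $\delta\le1$ be a power of two, and let $\gamma=\delta/512$. Let $K,\Delta,\sigma$ be multiples of $\gamma$ with $0\le\Delta\le K$ and $\sigma\ge\delta K$. A stored split with grain $\gamma$ and violation $M$ at margin $\Delta$ can be changed into one with violation at most $3M/4$ at margin $\Delta+\sigma$. Given a bound $\bar M\ge\max(M,2)$, this takes $O(\bar M\delta^{-2}\log(1/\gamma))$ processors and $O(\delta^{-2}\log(\bar M/\delta))$ depth, with exclusive writes.
\end{lemma}

Assume $M>0$. Let $Z$ be a side that carries at least half of the violation. We treat both choices of $Z$ together. For an edge $uv$ inside $Z$, define the \emph{residual}
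\[
r(v,u)=\begin{cases}y(v,u)&\text{if }Z=V\setminus H,\\ y(u,v)-\gamma&\text{if }Z=H.\end{cases}
\]
To \emph{push} an amount $a\le r(v,u)$ from $v$ to $u$ means the following. If $Z=V\setminus H$, then $v$ gives $a$ of its share to $u$. If $Z=H$, then $v$ takes $a$ of the share of $u$. In either case, $x(v)$ and $r(v,u)$ decrease by $a$, while $x(u)$ and $r(u,v)$ increase by $a$. Conditions (S1) and (S2) are preserved.

\paragraph{The rounds.}
Set $T=96/\delta+1$ and $Q=3M/\delta$. Each $v\in Z$ has a height $h(v)\in\{0,\dots,T\}$, initially $0$, and an excess $\ex(v)=(x(v)-\Delta-\sigma)_+$. It is \emph{active} if $\ex(v)>0$ and $h(v)<T$. While the active vertices have total excess greater than $M/8$, they all perform the following round in parallel.
\begin{enumerate}
\item Vertex $v$ pushes as much as possible of the excess it had at the start of the round to neighbors in $Z$ of height $h(v)-1$. It fills their residuals in any fixed order.
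\item If these residuals did not suffice, $v$ increases its height by one.
\end{enumerate}
All amounts are multiples of $\gamma$. An edge is used in at most one direction in a round, so the pushes do not conflict. Let $R=\{v\in Z:h(v)>0\}$, a set that only grows.

\begin{lemma}\label{lem:inv}
Initially and after every round:
\begin{itemize}
\item[(a)] $r(v,u)>0$ implies $h(v)\le h(u)+1$;
\item[(b)] every $v\in R$ has $x(v)\ge\Delta+\sigma$;
\item[(c)] $\sum_{v\in Z}(x(v)-\Delta)_+\le M$;
\item[(d)] $|E[R]|\le\sum_{v\in R}\ell(v)\le Q$.
\end{itemize}
\end{lemma}
\begin{proof}
A push creates residual only toward a higher vertex. A vertex rises only when it has no residual left toward a lower one. This gives (a). A vertex enters $R$ with positive excess, and it never pushes more than its excess. This gives (b).

For (c), account first for all departures in a round. They decrease the sum by exactly the amount pushed. The arrivals then increase it by at most that amount.

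By (b) and (c), $|R|\le M/\sigma\le M/(\delta K)$. If $Z=H$, then (b) gives $\ell(v)\le K$ on $R$. Otherwise $\ell(v)\le2K+(x(v)-\Delta)_+$. In both cases the total load of $R$ is at most $2K|R|+M\le Q$. Each edge inside $R$ contributes $1$ to this load, which proves (d).
\end{proof}

\begin{lemma}\label{lem:rounds}
There are $O(\delta^{-2})$ rounds.
\end{lemma}
\begin{proof}
Consider any finite prefix of the rounds, and take $R$ at its end. Let $\ex_0(v)$ be the initial excess of $v$, and let $d_R(v)$ be its number of neighbors in $R$. Only vertices of $R$ push, and the net amount pushed along an edge is at most $1$. Hence $\ex(v)\le\ex_0(v)+d_R(v)$ throughout.

Whenever a vertex rises, record its excess at that moment. Each vertex of $R$ rises at most $T$ times. By Lemma~\ref{lem:inv}(d), the recorded values sum to at most
\[
B=T(M+2Q)\le7TM/\delta.
\]
The potential $\sum_v h(v)\ex(v)$ starts at zero and stays nonnegative. A rise increases it by the recorded value. The pushes of a round decrease it by at least the amount pushed. Thus the total amount pushed is also at most $B$.

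The excess that an active vertex has at the start of a round is either pushed or recorded in that round. Each round therefore accounts for more than $M/8$ of a total of at most $2B$. So there are at most $112T/\delta$ rounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
We run the rounds, and then move one level set of the heights to the other side.

\emph{Choosing the set.} For $2\le j\le T$, let $X_j$ be the sum of $r(v,u)$ over the edges inside $Z$ with $h(v)\ge j>h(u)$. By Lemma~\ref{lem:inv}(a), a positive term has $h(v)=j$ and $h(u)=j-1$. Its edge therefore lies in $E[R]$, and contributes at most $1$ to a single $X_j$. Choose $j$ with
\[
X_j\le Q/(T-1)=M/32,
\]
and let $S=\{v\in Z:h(v)\ge j\}$, which may be empty. Push all residual on the edges from $S$ to $Z\setminus S$. Then move $S$ to the other side.

\emph{Restoring the split.} Suppose first that $S$ joins $H$. On the edges from $S$ to $Z\setminus S$, the share in $S$ is now zero, so (S1) holds. An edge that enters $E[H]$ may have a zero share. Its other endpoint then has share $1$ and lies in $S$. We transfer $\gamma$ along each such edge to restore (S2). By Lemma~\ref{lem:inv}(d), there are at most $Q$ of them.

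Suppose instead that $S$ leaves $H$. On each edge from $S$ to $Z\setminus S$, the endpoint in $Z\setminus S$ has share exactly $\gamma$. We transfer this share to the endpoint in $S$, which restores (S1). Before these transfers, each such edge contributes at least $1/2$ to the load of $S$, and that load is at most $Q+M/32\le2Q$. So there are at most $4Q$ such edges.

In both cases, the total share moved after the last round is at most $M/32+4Q\gamma\le M/16$.

\emph{The new violation.} First use the loads at the end of the last round, together with the new sides. Changing sides negates $x(v)$, so by Lemma~\ref{lem:inv}(b) the vertices of $S$ have no violation. All vertices of height $T$ are in $S$, so $Z\setminus S$ has violation at most $M/8$ at margin $\Delta+\sigma$. The vertices of $V\setminus Z$ have violation at most $M/2$. Finally, moving a total share of $M/16$ changes the loads by at most $M/8$ in total. The violation is thus at most $M/8+M/2+M/8=3M/4$.

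\emph{Implementation.} If $r(v,u)>0$, then $u\in N(v)$; for $Z=H$ this uses (S2). Every edge that enters or leaves $E[H]$ also appears in the array of a vertex of $S$. Hence a round, or the final step, needs to scan only the arrays of $R$. Their total length is at most $Q/\gamma=O(\bar M/\delta^2)$.

We keep a list of $R$ and a list of the vertices with $x(v)>\Delta$. The latter has at most $M/\gamma$ entries during the rounds, since positive violations are at least $\gamma$. A vertex can join it only as an endpoint of a changed edge. Each round and the final step thus consist of a constant number of sorts, prefix sums, and table updates on $O(\bar M/\delta^2)$ items. Heights are kept in initially zero work space, and are reset at the end using the list of $R$. Lemma~\ref{lem:rounds} now gives the bounds.
\end{proof}

\subsection{The Repair Program}
\begin{proof}[Proof of Theorem~\ref{thm:repair}]
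The program has three steps.
\begin{enumerate}
\item Switch to the $\gamma_i$-coarsening, whose tables are already stored, and ignore the finer tables from now on. Replace $\Delta$ by the smallest multiple of $\gamma_i$ that is at least $\Delta+4\gamma_iK$. By Lemma~\ref{lem:coarsen}, the violation is at most $2\theta2^{i+1}\le2^i$, and no new vertex has positive violation. So it suffices to filter the old list, which has at most $\theta2^{i+1}/\gamma_{i+1}=O(2^i/\delta_i)$ entries.
\item Sort the updates by vertex pair and apply their net effect. A new edge between the sides goes entirely to its endpoint outside $H$. Any other new edge is shared equally. Each update adds at most $1$ to the violation, which is now at most $4\cdot2^i$. Recheck the endpoints to update the list.
\item Apply Lemma~\ref{lem:reduce} $\kappa$ times, with $\delta=\delta_i$, $\bar M=4\cdot2^i$, and $\sigma$ the smallest multiple of $\gamma_i$ that is at least $\delta_iK$. The violation becomes at most $(3/4)^\kappa\cdot4\cdot2^i\le\theta2^i$.
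\end{enumerate}
Since $K\ge1/4$, the first step increases the margin by at most $8\gamma_iK\le\delta_iK$, and $\sigma\le2\delta_iK$. The margin therefore never exceeds $(\eta_{i+1}+3\kappa\delta_i)K=\eta_iK\le K$. This justifies the uses of both lemmas, and shows that the result is a level-$i$ state.

The program uses $O(2^i\delta_i^{-2}\log(1/\delta_i))$ processors and $O(\kappa\delta_i^{-2}\log(2^i/\delta_i))$ steps. The stated bounds follow from $\kappa=O(\log(1/\eps))$ and $1/\delta_i=O(\kappa\eps^{-1}(i+1)^{1.1})$.
\end{proof}

\section{Batch-Dynamic Coreness, Density, and Orientation}\label{sec:dynamic}
We first maintain a level-$0$ state for one threshold, and then combine the thresholds.

\subsection{The algorithm for one threshold}
The next theorem uses nothing about splits, so we state it for an arbitrary notion of state. Let $L=\lceil2\log n\rceil$.

\begin{theorem}\label{thm:schedule}
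Suppose that all-zero memory is a state of the empty graph at every level. Suppose that, for $0\le i\le L$, a deterministic exclusive-write program $\Repair_i$ turns a level-$(i+1)$ state and at most $3\cdot2^i$ updates into a level-$i$ state of the updated graph. Let it use $2^ip$ processors and $D_i$ steps, where $1\le D_0\le\dots\le D_L$ and $D_L\ge L$. Then a batch of $b$ updates can be processed with $O(b\,pD_LL^2)$ worst-case work and depth
\[
O\Bigl(\ \sum_{i:\,2^i\le b}D_i\ +\ \max_{i:\,2^i>b}\frac{bD_i}{2^i}\Bigr).
\]
After each batch, any word of a level-$0$ state of the current graph can be read with $O(L)$ work and $O(1)$ depth.
\end{theorem}

\begin{proof}
Number the updates consecutively, ordering each batch arbitrarily. Let $G_t$ be the graph after $t$ updates, with $G_t$ empty for $t\le0$. We keep the last $8\cdot2^L$ updates in a cyclic array.

\emph{Versions and jobs.} Version $(i,a)$ will be a level-$i$ state of $G_{a2^i}$. For $a\le0$ it is all-zero memory, and it counts as finished. For $i<L$, its \emph{parent} is version $(i+1,\lfloor a/2\rfloor-1)$. The number of updates between them is at most
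\[
a2^i-(\lfloor a/2\rfloor-1)2^{i+1}\le3\cdot2^i.
\]
For $a\ge1$, \emph{job} $(i,a)$ computes the version by running $\Repair_i$ on the parent and these updates. Passing to the parent replaces $a+2$ by $\lfloor(a+2)/2\rfloor$. So the ancestor of $(i,a)$ at level $j$ has index
\begin{equation}\label{eq:anc}
\lfloor(a+2)/2^{j-i}\rfloor-2.
\end{equation}

Versions at level $L$ have no parent. Job $(L,a)$ first computes the edge list of $G_{a2^L}$, by sorting the list kept by job $(L,a-1)$ together with the next $2^L$ updates. It then runs $\Repair_L$ on all-zero memory, inserting these at most $2^L$ edges. This increases $p$ and $D_L$ by at most constant factors.

After $\tau$ updates, put $q_i=\lfloor\tau/2^i\rfloor$. Call $(i,a)$ \emph{live} if $q_i-2\le a\le q_i$. Its parent then has index $q_{i+1}-2$ or $q_{i+1}-1$. By induction,
\begin{equation}\label{eq:live}
\text{the ancestor at level $j>i$ of a live version has index $q_j-2$ or $q_j-1$.}
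\end{equation}
We store only live versions, using three slots per level. Version $(i,a)$ uses slot $a\bmod3$.

\emph{Running a job in pieces.} At the cost of a constant factor, each step of a job either only reads or only writes shared memory. An \emph{instruction} is one step of one processor. We order the instructions by step, and within a step by processor. Job $(i,a)$ has $2^iw_i$ instructions, where $w_i=pD_i$.

The instructions of one step do not affect each other, so we can stop anywhere in this order and resume later from the saved registers. Any $bw_i$ consecutive instructions meet at most $bD_i/2^i+2$ steps.

\emph{Memory.} A job neither copies nor changes its parent. It records its own writes in two arrays, $\mathrm{Log}$ and $\mathrm{Ptr}$. If instruction $z$ writes to address $A$, we store $A$ and the value in $\mathrm{Log}[z]$, and set $\mathrm{Ptr}[A]=z$. Any other instruction stores a blank in $\mathrm{Log}[z]$.

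The job has written to $A$ exactly when $\mathrm{Ptr}[A]$ is the number of an executed instruction whose log entry names $A$. That entry then holds the latest value. This test is correct whatever the arrays contained initially, as in the classical initialization trick of \cite[Exercise 2.12]{AHU74}. So we can clear a slot by resetting its instruction counter.

To read address $A$ of a version, we assign one processor to the version and one to each ancestor, located by \eqref{eq:anc}. Each tests whether its job has written to $A$. A priority write selects the value from the lowest level that has, and the value is zero if none has. Versions of nonpositive index are skipped. For addresses in a job's work space, only its own writes are consulted. Each read or simulated instruction thus takes $O(L)$ work and $O(1)$ depth.

\emph{The schedule.} Between batches, we maintain the following invariant:
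\begin{quote}
For every $i$, jobs $(i,q_i-2)$ and $(i,q_i-1)$ are finished, and job $(i,q_i)$ is finished or has executed at least $(\tau-q_i2^i)w_i$ instructions. Job $(0,\tau)$ is finished.
\end{quote}
It holds for $\tau=0$. Given a batch of size $b$, we append it to the cyclic array and put $q_i'=\lfloor(\tau+b)/2^i\rfloor$. Call level $i$ \emph{high} if $2^i>b$, and \emph{low} otherwise. Level $L$ is high and level $0$ is low. At a high level, $q_i'\in\{q_i,q_i+1\}$. We proceed in three stages.
\begin{enumerate}
\item At all high levels in parallel, execute the next $bw_i$ instructions of job $(i,q_i)$, or as many as remain.
\item At all high levels with $q_i'=q_i+1$, in parallel, clear the slot of job $(i,q_i')$ and execute its first $bw_i$ instructions.
\item At each low level, in decreasing order, run jobs $(i,q_i'-2)$, $(i,q_i'-1)$, and $(i,q_i')$ from start to finish.
\end{enumerate}
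By \eqref{eq:live} and the invariant, all ancestors read in stage 1 are finished and still stored. If $q_i'=q_i+1$, then $\tau+b-q_i2^i\ge2^i$, so stage 1 finishes job $(i,q_i)$. Hence after stage 1, versions $(j,q_j'-2)$ and $(j,q_j'-1)$ are finished at every high level $j$.

Stage 2 does not overwrite these versions. By \eqref{eq:live}, they include all the ancestors it reads, and they include the preceding version at level $L$. In stage 3, the order of the levels ensures that all ancestors are ready. Finally, a job started in stage 2 is on schedule, because $\tau+b-q_i'2^i<b$. The invariant is restored, and version $(0,\tau+b)$ is the required state.

\emph{Cost.} Stages 1 and 2 execute $O(bw_L)$ instructions per level, in depth $O(1+\max_{2^i>b}bD_i/2^i)$. Stage 3 executes $\sum_{2^i\le b}3\cdot2^iw_i=O(bw_L)$ instructions, in depth $O(\sum_{2^i\le b}D_i)$. Each instruction costs $O(L)$ work, which gives the work bound. A fixed block of $O(bw_LL)$ processors per level suffices, and each processor finds its instruction by arithmetic on its own number.

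To keep $\tau$ within a word, we subtract $24\cdot2^L$ whenever it exceeds $48\cdot2^L$. This changes no slot, no parent, and no position in the cyclic array.
\end{proof}

For the programs of Theorem~\ref{thm:repair}, we can take $p=O(\eps^{-2.5}L^{2.3})$ and $D_i=\Theta(\eps^{-2.5}(i+1)^{3.2})$. Let $s=\lfloor\log b\rfloor$. For $k\ge1$,
\[
\frac{bD_{s+k}}{2^{s+k}}=O\bigl(2^{-k}(k+1)^{3.2}D_s\bigr)=O(D_s).
\]
So, for one threshold, we maintain read access to an accurate split using
\begin{equation}\label{eq:cost}
O(b\,\eps^{-5}\log^{7.5}n)\ \text{work}\qquad\text{and}\qquad O(\eps^{-2.5}\log^{4.2}(2b))\ \text{depth}
\end{equation}
per batch.

\subsection{Combining the thresholds}
Let $K_0=1/4$, and let $K_{j+1}$ be the largest multiple of $\gamma_0$ that is at most $(1+\eta)K_j$. Stop at the first $K_J\ge2n$. Since $\gamma_0\le\eta/8$, we have $K_{j+1}\ge(1+\eta/2)K_j$, and thus $J=O(\eps^{-1}\log n)$.

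We maintain an accurate split $(H_j,y_j)$ for every $K_j$, all in parallel. Loads are below $n$, so $H_J=\emptyset$. Let $j(v)$ be the smallest $j$ with $v\notin H_j$. The sets $H_j$ need not be nested.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
If $j(v)=0$, then Lemma~\ref{lem:measures} gives $\core(v)<1$. So $v$ is isolated, and we set $f(v)=0$. Otherwise we set $f(v)=(1-\eta)K_{j(v)-1}$. Since $(1+\eta)^2\le(1+4\eta)(1-\eta)$,
\begin{equation}\label{eq:ratio}
(1+\eta)K_{j(v)}\le(1+\eps/2)f(v).
\end{equation}
We have $v\in H_{j(v)-1}$ and $v\notin H_{j(v)}$. Lemma~\ref{lem:measures} therefore gives $f(v)\le\core(v)\le(2+\eps)f(v)$.

A query reads the side of $v$ in all splits and finds $j(v)$ by a priority write. This takes $O(JL)$ work and constant depth. The update bounds follow from \eqref{eq:cost}, with the work multiplied by $J+1$. Initialization only tabulates the parameters and thresholds, and resets $O(JL)$ counters.
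\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Isolated vertices have local density zero. For the others, the bounds on $\rho^*(v)$ follow from Lemma~\ref{lem:measures} and \eqref{eq:ratio}.

If every $H_j$ is empty, then $G$ has no edges, and we use $\tilde\rho=0$ and the subgraph $G$. Otherwise, find the largest $j$ with $H_j\ne\emptyset$ from the stored sizes, and set $\tilde\rho=(1-\eta)K_j$. By (S1), the loads in $H_j$ sum to $|E[H_j]|$, so $H_j$ has density at least $\tilde\rho$. Since $H_{j+1}=\emptyset$, \eqref{eq:out} gives $\rho(G)\le(1+\eta)K_{j+1}\le(1+\eps)\tilde\rho$.

To orient an edge $uv$, use the split with index $\min(j(u),j(v))$. Direct the edge out of the endpoint with the larger share, breaking ties by vertex number. If $j(u)<j(v)$, then (S1) gives $u$ the whole edge. Consequently, every edge directed out of $v$ is decided in split $j(v)$, where $v$ holds at least half of it. By \eqref{eq:ratio}, the out-degree of a non-isolated vertex $v$ is at most
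\[
2(1+\eta)K_{j(v)}\le(2+\eps)f(v)\le(2+\eps)\rho^*(v).
\]
Each of these queries reads $O(J)$ words in a constant number of parallel steps.
\end{proof}

\section{Application}\label{sec:app}
\begin{proof}[Proof of Corollary~\ref{cor:color}]
Fix $\eps=1/16$. At initialization, draw $t=\lceil C\log n\rceil$ independent random words for each vertex, where $C$ is a large constant. Let $k_j=\lceil\log(8K_j)\rceil$, so that $v$ has at most $2^{k_{j(v)}}/2$ out-neighbors.

Call an index $s\le t$ \emph{good} for $v$ if, on the lowest $k_{j(v)}$ bits, the $s$-th word of $v$ differs from the $s$-th word of each out-neighbor. The color of $v$ consists of $j(v)$, its first good index, and those bits of its word. The two endpoints of an edge cannot share a color, because the index is good for the tail.

The orientation does not depend on the random words. Hence the indices are good independently, each with probability at least $1/2$. With probability at least $1-n^{1-C}$, every vertex has a good index. The thresholds grow geometrically and $K_{j(v)}=O(1+\rho(G))$, so there are $O((1+\rho(G))\log n)$ possible colors.

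All out-neighbors of $v$ lie in its array $N(v)$ in split $j(v)$. This array has length $O(1+\rho(G))$, because $\gamma_0$ is a constant. A query checks the directions of these edges and compares the words, all in parallel. Concurrent writes then identify the first good index. This takes constant depth and $O((1+\rho(G))\log^2 n)$ work.
\end{proof}

\end{document}
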